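# Formulation of ocean dynamics problems for quantum annealing machines with one qubit per grid point and polylogarithmically many anneals

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

Quantum annealing has been proposed as a tool for ocean and atmosphere modeling. Matsuta and Furue cast the Stommel problem as an iterated least-squares problem, found that a D-Wave machine fails on an 11×11 grid, and concluded that richer connectivity or better graph embedding is probably needed. In this paper, we remove the connectivity obstacle by changing the formulation. Every problem sent to the annealer is a uniform nearest-neighbor ferromagnet with one spin per grid point, and grids up to 46×46 fit the existing defect-free Pegasus graph without qubit chains.

We prove that on an $N\times N$ grid each digit of the solution costs $O(\log^{3/2}N)$ annealer calls, with high probability. If the annealer misses the ground-state energy by $\Delta$ on average, $O(\Delta\log N)$ further calls per digit suffice. In contrast, even with a perfect annealer, the standard box algorithm needs at least order $N$ calls for the Poisson equation, and the least-squares iteration with fixed hyperparameters loses the gyre as $N\to\infty$. The gain comes from shifting the representable values at random, which makes the rounding error polylogarithmic in $N$. The method extends to nonlinear inertial gyres. The results are analytical, and no speedup over classical solvers is claimed.

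# 1. Introduction

Ocean circulation couples motions over a wide range of scales, so a numerical method for it must remain usable as the grid is refined. This requirement also applies to methods for new hardware such as quantum annealing (QA) machines, which search for the ground state of an Ising model [1].

Matsuta and Furue [2] examined QA for Stommel's wind-driven gyre [3]. They minimized the squared residual with a few spins per grid point and narrowed the search range in successive "epochs". Simulated annealing reproduced the gyre on an 11×11 grid, whereas the D-Wave machine succeeded on a 5×5 grid and failed on the larger one. They attributed the failure mainly to graph embedding and noise. No convergence guarantee was given.

Related iterations have been studied in other fields. The box algorithm [4] minimizes an energy functional over a few values per unknown and contracts the box when no improvement is found. Its iteration count has been argued to be independent of the number of unknowns, by treating the coordinates as independent [5]. Other variants use block Gauss–Seidel iteration [6], basis expansion [7], or an eigenvalue formulation [8]. Convergence can be accelerated with conjugate directions computed classically [9], and random update directions have been tried with dense Ising models [10]. For a related scheme driven by the signs of the gradient, an exact criterion shows that halving the box at every step is guaranteed to work only for diagonal matrices [11]. To our knowledge, no annealing method for two-dimensional elliptic problems has been proved to need a number of calls sublinear in the grid width $N$, unless the global coupling is resolved classically.

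In this study, we obtain a polylogarithmic number of calls, while the classical computer applies only five-point stencils. We borrow two ideas. One is dithering, a random shift of the representable values that is standard in signal processing [12]. The other is the reduction of a convex multilevel problem to a sequence of binary ones [13,14]. Our contributions are a bound on the dithered rounding error of the Poisson problem, a convergence theory that allows an inexact annealer, and proofs that the undithered iterations cannot scale in this way.

Section 2 develops the method for the Poisson equation. Section 3 solves the Stommel problem and compares the method with the earlier iterations. Section 4 treats a nonlinear problem, and Section 5 summarizes the results and their limits. The Appendix contains the remaining proofs.

# 2. Method

## 2.1 Background

We cover the basin $[0,1]^2$ with a grid of spacing $\ell=1/(N+1)$, where $N\ge2$. There are $n=N^2$ interior points, and grid functions vanish on the coast. An *edge* joins two neighboring points, at least one of which is interior. Let $B$ map a grid function to its differences along the edges. Then $K=B^TB$ is the five-point matrix, with 4 on the diagonal and $-1$ between neighbors. We write $\|\cdot\|$ for the Euclidean norm and $\|\mathbf w\|_K=\|B\mathbf w\|$. Our first goal is to solve the Poisson problem

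$$K\boldsymbol\phi=\mathbf r. \tag{1}$$

The grid divides the basin into $(N+1)^2$ square cells. The *cell graph* joins two cells if an edge separates them. Fix a root cell $o$, and let $L$ be the Laplacian matrix of the cell graph with the row and column of $o$ removed. Two constants enter our estimates:

$$G:=\max_i (K^{-1})_{ii}\le 2(1+\ln N),\qquad R:=\max_\mu (L^{-1})_{\mu\mu}\le 12(1+\ln N). \tag{2}$$

These bounds are derived in Appendix B.

## 2.2 Transformation into a ferromagnetic Ising model

Epoch $k$ starts from an approximation $\mathbf c_k$, with $\mathbf c_0=0$, and a step size $s_k$. We seek a correction $s_k\mathbf w$ using the cost function

$$H(\mathbf w)=\tfrac12\mathbf w^TK\mathbf w-\mathbf b^T\mathbf w,\qquad \mathbf b=(\mathbf r-K\mathbf c_k)/s_k. \tag{3}$$

Up to a constant, $H=\frac12\|\mathbf w-\mathbf u\|_K^2$, where $\mathbf u=(\boldsymbol\phi-\mathbf c_k)/s_k$ is the unknown ideal correction. Given an integer $m$, the epoch has three steps.

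1. Draw a fresh $\boldsymbol\xi$ uniformly from $[-\frac12,\frac12]^n$, and set $\mathbf w^0=\boldsymbol\xi+m\mathbf 1$.
2. For $t=1,\dots,2m$, ask the annealer to minimize $H(\mathbf w^{t-1}+(\boldsymbol\sigma-\mathbf 1)/2)$ over $\boldsymbol\sigma\in\{-1,1\}^n$. With the returned spins, set $\mathbf w^t=\mathbf w^{t-1}+(\boldsymbol\sigma-\mathbf 1)/2$.
3. Set $\mathbf c_{k+1}=\mathbf c_k+s_k\mathbf w^{2m}$ and $s_{k+1}=s_k/2$.

Each call thus decides which grid values to lower by one unit. By Equation (3), its Hamiltonian is, up to a constant,

$$H_0=-\frac14\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i h_i\sigma_i,\qquad \mathbf h=\tfrac12\left[\mathbf b-K\left(\mathbf w^{t-1}-\tfrac12\mathbf 1\right)\right], \tag{4}$$

where $\langle ij\rangle$ runs over pairs of neighboring interior points. Only the external field changes between calls.

## 2.3 Annealing with errors

The *excess energy* of a call is the returned value of $H_0$ minus its minimum. We call the annealer *$\Delta$-accurate* if the excess energies in each epoch average at most $\Delta$. The errors are otherwise arbitrary. They may be biased, and they may depend on the past and on the current $\boldsymbol\xi$.

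The following lemma shows that $2m$ binary calls search all $(2m+1)^n$ points of a box. The exact case belongs to the theory of L$^\natural$-convex minimization [13,14]. We need a version in which errors accumulate only additively.

**Lemma 1.** *For a $\Delta$-accurate annealer, $H(\mathbf w^{2m})\le H(\mathbf y)+4m\Delta$ for every $\mathbf y\in\boldsymbol\xi+\{-m,\dots,m\}^n$.*

*Proof.* Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. For $\alpha\ge0$,

$$H(\mathbf w)+H(\mathbf y)\ge H\big((\mathbf w-\alpha\mathbf 1)\vee\mathbf y\big)+H\big(\mathbf w\wedge(\mathbf y+\alpha\mathbf 1)\big). \tag{5}$$

To see this, note that the two vectors on the right have the sum $\mathbf w+\mathbf y$. Their difference is obtained by applying $d\mapsto|d-\alpha|-\alpha$ to each entry of $\mathbf w-\mathbf y$. This map is 1-Lipschitz and fixes 0, so it does not increase $\|\cdot\|_K$. Equation (5) then follows from the identity $H(\mathbf w)+H(\mathbf y)=2H(\frac{\mathbf w+\mathbf y}2)+\frac14\|\mathbf w-\mathbf y\|_K^2$.

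Let $\Gamma_t$ be the sum of the first $t$ excess energies. We claim that $H(\mathbf w^t)\le H(\mathbf y)+\Gamma_t$ whenever $\mathbf y\in\boldsymbol\xi+\mathbb Z^n$ satisfies

$$\text{(a) }\ \mathbf w^t\le\mathbf y\le\mathbf w^0\qquad\text{or}\qquad\text{(b) }\ \mathbf w^0-t\mathbf 1\le\mathbf y\le\mathbf w^t.$$

This is trivial for $t=0$. For $t\ge1$, apply Equation (5) with $\mathbf w=\mathbf w^{t-1}$.

- In case (a), take $\alpha=0$. The first vector on the right satisfies (a) at step $t-1$, and the second is a candidate in call $t$.
- In case (b), take $\alpha=1$. The first vector is a candidate in call $t$, and the second satisfies (b) at step $t-1$.

In both cases the right side is at least $H(\mathbf w^{t-1})+H(\mathbf w^t)-\Gamma_t$, which proves the claim by induction.

For any $\mathbf y$ in the box, $\mathbf w^{2m}\vee\mathbf y$ satisfies (a) and $\mathbf w^{2m}\wedge\mathbf y$ satisfies (b). Equation (5) with $\alpha=0$ gives $H(\mathbf w^{2m})\le H(\mathbf y)+2\Gamma_{2m}$, and $\Gamma_{2m}\le2m\Delta$. ∎

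## 2.4 Rounding error of a randomly shifted lattice

Let $\mathbf w^*(\mathbf u)$ be the point of $\boldsymbol\xi+\mathbb Z^n$ nearest to $\mathbf u$ in the norm $\|\cdot\|_K$. Without the shift, this point can be far from $\mathbf u$. For example, a smooth hill whose slope is below $\frac12$ per edge is rounded to zero, although its height can be of order $N$ (Section 3.2). The random shift prevents this.

**Theorem 1.** *For any fixed $\mathbf u$, the point $\mathbf w^*(\mathbf u)$ is almost surely unique. The error $\mathbf z=\mathbf w^*(\mathbf u)-\mathbf u$ satisfies*

$$\mathbb E\,e^{\mathbf f^T\mathbf z}\le\exp\left[\tfrac12\left(R+\tfrac14\right)\mathbf f^TK^{-1}\mathbf f\right]\quad\text{for all }\mathbf f\in\mathbb R^n. \tag{6}$$

*In particular, each of the events $z_i>\zeta$ and $z_i<-\zeta$, with $\zeta>0$, has probability at most $\exp[-\zeta^2/(2G(R+\frac14))]$.*

Appendix A proves this by expressing the left side of Equation (6) exactly through a determinant.

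For $\mathbf u=0$, the field $\mathbf z$ is the ground state of a crystal surface on a disordered substrate. The height variance of that model is predicted to grow as $\log^2N$, a behavior called super-roughness [15,16]. Equation (6) gives an upper bound of this order at zero temperature. We know of no earlier proof of that bound.

## 2.5 Convergence of the iteration

Suppose that we run $I$ epochs, accept a failure probability $p$, and know a bound $W\ge\|\boldsymbol\phi\|_\infty$. We choose the hyperparameters

$$\zeta=\sqrt{2G\left(R+\tfrac14\right)\ln\frac{4nI}{p}},\quad m=\lceil6\zeta+64G\Delta+1\rceil,\quad Z=\zeta+4\sqrt{mG\Delta},\quad s_0=\frac{W}{2Z}. \tag{7}$$

The upper bounds in Equation (2) may be used in place of $G$ and $R$.

**Theorem 2.** *For any $\mathbf r$ and any $\Delta$-accurate annealer, with probability at least $1-p$,*

$$\|\mathbf c_k-\boldsymbol\phi\|_\infty\le2^{-k}W\qquad(k=0,\dots,I). \tag{8}$$

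*The number of calls per epoch is*

$$2m=O\left(\log N\left[\sqrt{\log(NI/p)}+\Delta\right]\right). \tag{9}$$

*Proof.* Equation (9) follows from Equations (2) and (7). Assume Equation (8) at epoch $k$, and condition on the past. Then $\mathbf u$ is fixed and $\|\mathbf u\|_\infty\le2Z$. Since $8\sqrt{mG\Delta}\le m/2+32G\Delta$, we have

$$\|\mathbf u\|_\infty+\zeta+\tfrac12\le m. \tag{10}$$

Let $\mathbf g_i$ be the $i$-th column of $K^{-1}$, and put $\lambda=2\sqrt{m\Delta/G}$. Apply Theorem 1 to $\mathbf u$ and to $\mathbf u\pm\lambda\mathbf g_i$. A union bound over $4n$ one-sided events shows that, except with probability $p/I$, for all $i$,

$$|w_i^*(\mathbf u)-u_i|\le\zeta,\qquad \pm\left[w_i^*(\mathbf u\pm\lambda\mathbf g_i)-u_i\right]\le\zeta+\lambda G. \tag{11}$$

By Equations (10) and (11), the minimizer $\mathbf w^*(\mathbf u)$ lies in the box of Lemma 1. Hence $\mathbf w=\mathbf w^{2m}$ satisfies $H(\mathbf w)\le H(\mathbf y)+4m\Delta$ for every $\mathbf y$ in the whole lattice $\boldsymbol\xi+\mathbb Z^n$.

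If $\Delta=0$, then $\mathbf w=\mathbf w^*(\mathbf u)$ and $\|\mathbf w-\mathbf u\|_\infty\le\zeta=Z$. Otherwise, take $\mathbf y=\mathbf w^*(\mathbf u+\lambda\mathbf g_i)$, which minimizes $H(\mathbf y)-\lambda y_i$ on the lattice. Then

$$\lambda(w_i-y_i)\le H(\mathbf w)-H(\mathbf y)\le4m\Delta,$$

so that $w_i-u_i\le\zeta+\lambda G+4m\Delta/\lambda=Z$. The opposite sign is treated in the same way.

Therefore $\|\mathbf c_{k+1}-\boldsymbol\phi\|_\infty\le Zs_k=2^{-k-1}W$. Summing the failure probabilities over the epochs completes the proof. ∎

Each epoch thus gains one binary digit at every grid point. The errors of the annealer increase the number of calls but do not limit the final accuracy.

## 2.6 Programming the Pegasus graph

The connectivity graph of Equation (4) is a square lattice. This lattice is known to fit D-Wave processors without chains. For example, a 25×25 ferromagnet has been run with one qubit per spin on *Advantage_system4.1* [17], the machine used in [2].

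Appendix C gives an explicit placement for every $N\le46$ in the defect-free Pegasus graph of that machine [18]. This amounts to 2116 unknowns, with no auxiliary qubits and no penalty terms. On a real chip, the placement must also avoid defective qubits and couplers.

The range of the coefficients is bounded as well. If $|h_i|>1$, the field outweighs all four couplings, so $\sigma_i=\operatorname{sign}h_i$ in every ground state. We may fix such a spin, absorb it into the fields of its neighbors, and repeat. The minimum energy is unchanged. The remaining problem has couplings $\frac14$ and fields in $[-1,1]$, regardless of the resolution and the required accuracy.

# 3. The Stommel problem

The streamfunction of the gyre obeys

$$\frac{\partial\psi}{\partial x}+\epsilon\nabla^2\psi+\pi\sin\pi y=0, \tag{12}$$

with $\psi=0$ on the coast [2,3]. Let $(D\mathbf w)_i$ be the value at the eastern neighbor of $i$ minus that at the western neighbor. Centered differences give

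$$A\boldsymbol\psi=\mathbf v,\qquad A=K-\rho D,\qquad\rho=\frac{\ell}{2\epsilon},\qquad v_i=\frac{\pi\ell^2}{\epsilon}\sin\pi y_i. \tag{13}$$

We assume that $\ell\le2\epsilon$, so that the grid resolves the western boundary layer. Then $A$ obeys the discrete maximum principle, and comparison with $\pi(1-x)$ gives $\|\boldsymbol\psi\|_\infty\le W:=\pi$.

## 3.1. Solution by repeated Poisson inversion

Since $A$ is not symmetric, we precondition with its symmetric part, a classical device [19]. The beta effect then enters only through the external field. Starting from $\boldsymbol\psi_0=0$, cycle $j$ uses the method of Section 2 to solve

$$K\boldsymbol\phi_j=\omega(\mathbf v-A\boldsymbol\psi_j) \tag{14}$$

approximately, and adds the result to $\boldsymbol\psi_j$ to obtain $\boldsymbol\psi_{j+1}$. We set

$$\Lambda=\frac1{2\sqrt2\,\pi\epsilon},\qquad\omega=\frac1{1+\Lambda^2},\qquad q=\frac{\Lambda}{\sqrt{1+\Lambda^2}},\qquad\kappa=\frac{\sqrt5}{\epsilon}. \tag{15}$$

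Appendix B shows that $P=-\rho K^{-1}D$ satisfies

$$\|(1-\omega)\mathbf w-\omega P\mathbf w\|_K\le q\|\mathbf w\|_K,\qquad 0\le1-\omega\le q<1, \tag{16}$$

$$\|P\mathbf w\|_\infty\le\kappa\|\mathbf w\|_\infty,\qquad\|P\mathbf w\|_K\le\kappa\|\mathbf w\|_\infty,\qquad\|P\mathbf w\|_\infty\le\kappa\|\mathbf w\|_K. \tag{17}$$

Finally, we put $\bar q=(1+q)/2$, $a=2/(1-q)$, and $C=a(1+\kappa a)^3$. None of these constants depends on $N$.

**Theorem 3.** *Run $n_{cycle}$ cycles. In cycle $j$, use $\lceil\log_2C\rceil$ epochs, with the bound $CW\bar q^{\,j}$ in place of $W$ and the failure probability $p/n_{cycle}$ in Equation (7). For any $\Delta$-accurate annealer, with probability at least $1-p$,*

$$\|\boldsymbol\psi_j-\boldsymbol\psi\|_\infty\le CW\bar q^{\,j}\qquad(j=0,\dots,n_{cycle}). \tag{18}$$

*For fixed $\epsilon$ and $p$, a small maximum error $\delta$ is therefore reached in*

$$O\left(\log N\left[\sqrt{\log N+\log\log\delta^{-1}}+\Delta\right]\log\delta^{-1}\right) \tag{19}$$

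*calls, each of the form (4).*

*Proof.* Let $\mathbf d_j=\boldsymbol\psi_j-\boldsymbol\psi$, and let $\boldsymbol\eta_j$ be the error made in solving Equation (14). Then $\boldsymbol\phi_j=-\omega(\mathbf d_j+P\mathbf d_j)$ and $\mathbf d_{j+1}=\mathbf d_j+\boldsymbol\phi_j+\boldsymbol\eta_j$. We split $\mathbf d_j=\mathbf d_j'+\mathbf d_j''$ according to

$$\mathbf d'_{j+1}=(1-\omega)\mathbf d'_j+\boldsymbol\eta_j,\qquad\mathbf d''_{j+1}=(1-\omega)\mathbf d''_j-\omega P\mathbf d''_j-\omega P\mathbf d'_j, \tag{20}$$

with $\mathbf d_0'=\mathbf d_0$ and $\mathbf d_0''=0$. Assume inductively that $\|\boldsymbol\eta_i\|_\infty\le W\bar q^{\,i}$ for $i<j$.

Because $qa+1=a\bar q$, any sequence with $e_0\le aE$ and $e_{i+1}\le qe_i+E\bar q^{\,i}$ satisfies $e_i\le aE\bar q^{\,i}$. We apply this fact three times to Equation (20), using Equations (16) and (17), and obtain in turn

$$\|\mathbf d_j'\|_\infty\le aW\bar q^{\,j},\qquad\|\mathbf d_j''\|_K\le\kappa a^2W\bar q^{\,j},\qquad\|\mathbf d_j''\|_\infty\le a(\kappa a+\kappa^2a^2)W\bar q^{\,j}.$$

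Thus $\|\mathbf d_j\|_\infty\le a(1+\kappa a)^2W\bar q^{\,j}$, which implies Equation (18). Moreover, $\|\boldsymbol\phi_j\|_\infty\le(1+\kappa)\|\mathbf d_j\|_\infty\le CW\bar q^{\,j}$. Theorem 2 therefore applies to cycle $j$. It gives $\|\boldsymbol\eta_j\|_\infty\le W\bar q^{\,j}$ except with probability $p/n_{cycle}$, which completes the induction. ∎

For the value $\epsilon=0.1$ used in [2], the guaranteed reduction factor per cycle is $\bar q<0.88$ on every admissible grid.

## 3.2. Iteration with and without the random shift

We now show that the earlier iterations do not scale in this way, even if every ground state is found exactly and connectivity is unlimited.

**Proposition 1.** *Let $N$ be odd, and let the solution of Equation (1) be $\phi=\sin\pi x\sin\pi y$. Start from $\mathbf c_0=0$. Suppose that each epoch minimizes $\|\mathbf c-\boldsymbol\phi\|_K$ over a subset of $\mathbf c_k+s_k\{-Q,\dots,Q\}^n$ containing $\mathbf c_k$, with any nonincreasing steps $s_k$. Then at least $(N+1)/(4\pi Q)$ epochs are needed to reduce the maximum error to $\frac12$.*

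*Proof.* We have $\|B\boldsymbol\phi\|_\infty\le\pi\ell$. For an integer vector $\mathbf y\ne0$,

$$\|s\mathbf y-\boldsymbol\phi\|_K^2-\|\boldsymbol\phi\|_K^2\ge s(s-2\pi\ell)\|B\mathbf y\|_1.$$

The iterate therefore stays at zero while $s_k>2\pi\ell$. Afterwards, its central value changes by at most $2\pi\ell Q$ per epoch, and it must reach $\frac12$. ∎

The proposition covers the box algorithms of [4,5], for which $Q\le2$. Their iteration count thus does depend on the number of unknowns. It also covers our own method with $\boldsymbol\xi=0$ and $Q=m$, so the random shift is what reduces the count from linear to polylogarithmic.

The iteration of [2] uses $2Q$ equally spaced values per point, placed symmetrically about the iterate, and a fixed zoom factor $S$. We analyze it with the coastal values eliminated, as in Equation (13).

**Proposition 2.** *Start from $\mathbf c_0=0$, and let $\mathbf c_{k+1}$ minimize $\|A\mathbf w-\mathbf v\|^2$ over $\mathbf c_k+s_k\{\pm\frac12,\dots,\pm(Q-\frac12)\}^n$, where $s_k=s_0S^k$. Fix $\epsilon$, $s_0$, $Q$, and $S$, with $1/(2Q)\le S<1$. Then the root mean square of $\mathbf c_\infty=\lim_k\mathbf c_k$ tends to zero as $N\to\infty$.*

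*Proof.* The implied constants below may depend on $k$ but not on $N$. We show by induction that, outside $O(1)$ points, $\mathbf c_k$ equals a constant $\gamma_k$ with $|\gamma_k|\le Qs_k$. Given this for $k$, some uniform update changes $\gamma_k$ to a value $\gamma$ with $|\gamma|\le s_k/2\le Qs_{k+1}$. This value has the smallest modulus in $\gamma+s_k\mathbb Z$.

The entries of every candidate $\mathbf w$, and those of $K\mathbf w$, belong to a finite set independent of $N$. Hence $\|K\mathbf w\|_1=O(\|K\mathbf w\|^2)$ and $\|\rho D\mathbf w+\mathbf v\|_\infty=O(\ell)$, so that

$$\|A\mathbf w-\mathbf v\|^2=(1+O(\ell))\|K\mathbf w\|^2+O(1).$$

Comparison with the uniform update shows that the minimizer $\mathbf w$ has $\|K\mathbf w\|^2\le4N\gamma^2+O(1)$.

Call the interior points adjacent to the coast the *rim*. Outside $O(1)$ points, $w_i\in\gamma+s_k\mathbb Z$, and $(K\mathbf w)_i$ lies in $\gamma+s_k\mathbb Z$ on the rim and in $s_k\mathbb Z$ elsewhere. The rim alone thus contributes at least $4N\gamma^2-O(1)$ to $\|K\mathbf w\|^2$. Consequently, outside $O(1)$ points, $|(K\mathbf w)_i|=|\gamma|\le|w_i|$ on the rim and $(K\mathbf w)_i=0$ elsewhere. It follows that

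$$\sum_{\text{rim}}w_i^2+\sum_{\langle ij\rangle}(w_i-w_j)^2\le\mathbf w^TK\mathbf w\le\sum_{\text{rim}}w_i^2+O(1).$$

Only $O(1)$ rows and columns can therefore contain a jump, and $\mathbf w$ is constant outside $O(1)$ points. That constant equals $(K\mathbf w)_i$ on most of the rim, so its modulus is $|\gamma|$. This completes the induction.

Finally, $\|\mathbf c_\infty-\mathbf c_k\|_\infty\le Qs_k/(1-S)$. As $N\to\infty$, the limit superior of the root mean square is thus at most $2Qs_k/(1-S)$, for every $k$. ∎

All the finite-difference settings of $S$ and spin number tested in [2] satisfy $1/(2Q)\le S<1$. With any of them held fixed, the computed gyre disappears under grid refinement. Better hardware alone would not cure this.

# 4. Extension to nonlinear differential equations

In [2], nonlinearity produced four-spin interactions, which had to be reduced with auxiliary spins. In our formulation, it can be placed in the external field. Consider the steady inertial gyre

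$$\nabla^2\psi+y=\Phi(\psi), \tag{21}$$

with $\psi=0$ on the coast. We assume that the potential vorticity $\Phi$ is a nondecreasing function of $\psi$ with Lipschitz constant $\Phi_1$. A linear $\Phi$ gives Fofonoff's problem [20].

The discrete equation is $K\boldsymbol\psi+\ell^2\Phi(\boldsymbol\psi)=\mathbf v$, where now $v_i=\ell^2y_i$. Its solution is the unique minimizer of a strictly convex, coercive function. Comparison with a multiple of $x(1-x)$ gives $\|\boldsymbol\psi\|_\infty\le W:=\frac18\max_y|y-\Phi(0)|$.

We replace Equation (14) by

$$K\boldsymbol\phi_j=\omega\left[\mathbf v-K\boldsymbol\psi_j-\ell^2\Phi(\boldsymbol\psi_j)\right],\qquad\omega=\frac8{8+\Phi_1}. \tag{22}$$

Then $\boldsymbol\phi_j=-\omega(\mathbf d_j+P_j\mathbf d_j)$, where $P_j=\ell^2K^{-1}\Sigma_j$ and $\Sigma_j$ is a diagonal matrix of difference quotients in $[0,\Phi_1]$.

The operator $P_j$ is self-adjoint in the $K$ inner product. By Equation (S6), its spectrum lies in $[0,\Phi_1/8]$, so Equation (16) holds with $q=1-\omega$. Equation (S6) also gives

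$$\|P_j\mathbf w\|_\infty\le\tfrac12\Phi_1\ell\|\mathbf w\|,\qquad\|P_j\mathbf w\|_K\le\tfrac1{\sqrt8}\Phi_1\ell\|\mathbf w\|,\qquad\ell\|\mathbf w\|\le\min(\|\mathbf w\|_\infty,\|\mathbf w\|_K).$$

Hence Equation (17) holds with $\kappa=\Phi_1/2$.

The proof of Theorem 3 uses only Equations (16) and (17), and it allows $P$ to change between cycles. Equations (18) and (19) therefore hold for the nonlinear gyre, with the same spins and the same couplings.

# 5. Summary

We have formulated the Poisson, Stommel, and inertial-gyre problems as sequences of uniform square-lattice ferromagnets with one spin per grid point. These models fit the Pegasus graph without chains and have coefficients of bounded range. With a random shift of the representable values, each digit costs $O(\log^{3/2}N+\Delta\log N)$ calls, apart from the doubly logarithmic term in Equation (19). Without the shift, the box algorithm needs at least order $N$ calls, and the least-squares iteration with fixed hyperparameters converges to the wrong field on fine grids.

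The results have four limitations.

- We have not run the method on any machine. The constants are conservative, so the theorems establish the scaling with $N$ and do not promise fewer calls on small grids.
- The polylogarithmic count requires $\Delta$ to be polylogarithmic. A machine with a fixed excess energy per spin has $\Delta$ of order $N^2$. Convergence is still guaranteed in that case, but our bound becomes $O(N^2\log N)$ calls per digit.
- The ground state of Equation (4) can be found classically by a minimum cut [21], and classical elliptic solvers are already very efficient. Our comparison is among annealing formulations.
- The proof of Theorem 1 uses planarity. Basins with islands and three-dimensional problems are not covered.

For these problems, the question left to the hardware is how the excess energy of a square-lattice ferromagnet in a field grows with its size. This can be measured directly, since the exact ground state is available for comparison.

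# Appendix

## A. Proof of Theorem 1

**Step 1. The error is uniform on a Voronoi cell.** Let

$$\mathcal V=\{\mathbf z:\|\mathbf z\|_K\le\|\mathbf z+\mathbf y\|_K\text{ for all }\mathbf y\in\mathbb Z^n\}.$$

The integer translates of $\mathcal V$ tile $\mathbb R^n$, so $\mathcal V$ has volume 1. The error $\mathbf z$ is the representative in $\mathcal V$ of $\boldsymbol\xi-\mathbf u$ modulo $\mathbb Z^n$. It is therefore almost surely unique and uniformly distributed on $\mathcal V$. This is the usual property of dithering [12].

**Step 2. The Voronoi cell is tiled by spanning trees.** Decompositions of this kind are known [22–24]. We derive the form that we need.

Let $F$ be a function on the oriented edges. For adjacent cells $\mu$ and $\nu$, let $F(\mu,\nu)=-F(\nu,\mu)$ be its value on their common side, taken counterclockwise around $\mu$. We use two facts of discrete vector calculus.

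- A gradient $F=B\mathbf g$ has no circulation: $\sum_\nu F(\mu,\nu)=0$ for every cell $\mu$. Sides along the coast contribute nothing, because $\mathbf g$ vanishes there.
- A nondivergent field, $B^TF=0$, has a streamfunction: $F(\mu,\nu)=\chi(\mu)-\chi(\nu)$, with $\chi(o)=0$.

Let $\mathcal T$ be a spanning tree of the cell graph, and let $\mu^+$ be the next cell from $\mu$ toward $o$ in $\mathcal T$. By planar duality, the $n$ edges not crossed by $\mathcal T$ form a spanning tree of the grid with the coast merged into one vertex. The corresponding $n$ rows of $B$ have determinant $\pm1$. By Kirchhoff's theorem, the number of trees is $\det L=\det K$.

Define the *tile* of $\mathcal T$ as the set of points $\mathbf z=K^{-1}B^TF$ with

$$F(\mu,\mu^+)=\tfrac12\ \ (\mu\ne o),\qquad|F_e|<\tfrac12\ \text{ on the uncrossed edges}. \tag{S1}$$

Each tile has volume $1/\det K$. It lies in $\mathcal V$, because for integer $\mathbf y$,

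$$\|\mathbf z+\mathbf y\|_K^2-\|\mathbf z\|_K^2=\sum_e\left[(B\mathbf y)_e^2+2F_e(B\mathbf y)_e\right]\ge0.$$

The tiles are also disjoint. Suppose that $(\mathcal T,F)$ and $(\mathcal T',F')$ give the same point. Then $F'-F$ has a streamfunction $\chi$. Along $\mathcal T$ we have $\chi(\mu)-\chi(\mu^+)=F'(\mu,\mu^+)-\frac12\le0$, so $\chi\le0$. The same argument along $\mathcal T'$ gives $\chi\ge0$. Thus $F=F'$, and the edges with $|F_e|=\frac12$ identify the tree.

The tiles have total volume 1, so they fill $\mathcal V$ up to a null set. We may therefore generate $\mathbf z$ by choosing $\mathcal T$ uniformly and then choosing the free values in Equation (S1) independently and uniformly.

**Step 3. The generating function is a determinant.** Put $\theta=\frac12BK^{-1}\mathbf f$. Then $\mathbf f^T\mathbf z=2\sum_e\theta_eF_e$ and $\|\theta\|^2=\frac14\mathbf f^TK^{-1}\mathbf f$. Given $\mathcal T$, a crossed edge contributes the factor $e^{\theta(\mu,\mu^+)}$ to the expectation, and an uncrossed edge contributes $\sinh\theta_e/\theta_e$.

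Put $\tau_e=\theta_e\coth\theta_e\ge1$, taking limits where $\theta_e=0$. This weight does not depend on the orientation of the edge. Since $\theta e^\theta/\sinh\theta=\theta\coth\theta+\theta$,

$$\mathbb E\,e^{\mathbf f^T\mathbf z}=\frac1{\det L}\prod_e\frac{\sinh\theta_e}{\theta_e}\ \sum_{\mathcal T}\prod_{\mu\ne o}\left[\tau(\mu,\mu^+)+\theta(\mu,\mu^+)\right].$$

The directed matrix-tree theorem [25] states that, for arbitrary weights $c$, the sum $\sum_{\mathcal T}\prod_{\mu\ne o}c(\mu,\mu^+)$ is the determinant of the matrix indexed by the cells other than $o$, with diagonal entries $\sum_\nu c(\mu,\nu)$ and off-diagonal entries $-c(\mu,\nu)$. The diagonal sum runs over all neighbors of $\mu$, including $o$.

Because $\theta$ is a gradient, it cancels from the diagonal. We obtain the exact formula

$$\mathbb E\,e^{\mathbf f^T\mathbf z}=\frac{\det(L_\tau-\Theta)}{\det L}\prod_e\frac{\sinh\theta_e}{\theta_e}. \tag{S2}$$

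Here $L_\tau$ is the analogue of $L$ with edge weights $\tau$, and $\Theta$ is the antisymmetric matrix with entries $\theta(\mu,\nu)$ for adjacent cells.

**Step 4. The determinant is bounded.** Write $\det(L_\tau-\Theta)=\det L_\tau\,\det(\mathrm{Id}-Y)$, where $Y=L_\tau^{-1/2}\Theta L_\tau^{-1/2}$.

Expanding $\det L_\tau$ over trees shows that the left side below is an average of products in which each edge contributes either $\cosh\theta_e$ or $\sinh\theta_e/\theta_e$. Both are at most $e^{\theta_e^2/2}$, so

$$\frac{\det L_\tau}{\det L}\prod_e\frac{\sinh\theta_e}{\theta_e}\le e^{\|\theta\|^2/2}. \tag{S3}$$

The matrix $Y$ is real and antisymmetric, so its nonzero eigenvalues come in pairs $\pm\mathrm i\lambda_j$. With $\|\cdot\|_F$ denoting the Frobenius norm,

$$\det(\mathrm{Id}-Y)=\prod_j(1+\lambda_j^2)\le e^{\|Y\|_F^2/2}. \tag{S4}$$

For cell functions $\chi$ and $\chi'$ vanishing at $o$, the zero circulation of $\theta$ gives

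$$\chi^T\Theta\chi'=\sum_{\mu}\sum_{\nu}\theta(\mu,\nu)\,\chi(\mu)\,[\chi'(\nu)-\chi'(\mu)]=\sum_{\{\mu,\nu\}}\theta(\mu,\nu)\,[\chi(\mu)+\chi(\nu)]\,[\chi'(\nu)-\chi'(\mu)].$$

By the Cauchy–Schwarz inequality and $\tau\ge1$,

$$(\chi^T\Theta\chi')^2\le(\chi'^TL_\tau\chi')\sum_{\{\mu,\nu\}}\theta(\mu,\nu)^2[\chi(\mu)+\chi(\nu)]^2.$$

Let $\{\chi_j\}$ be an orthonormal basis for the $L_\tau$ inner product. The sum $\sum_l(\chi^T\Theta\chi_l)^2$ is the squared norm of the functional $\chi'\mapsto\chi^T\Theta\chi'$, which the last inequality bounds. Furthermore, $\sum_j\chi_j(\mu)^2=(L_\tau^{-1})_{\mu\mu}\le R$ for $\mu\ne o$, since $L_\tau-L$ is positive semidefinite. Hence

$$\|Y\|_F^2=\sum_{j,l}(\chi_j^T\Theta\chi_l)^2\le\sum_{\{\mu,\nu\}}\theta(\mu,\nu)^2\sum_j[\chi_j(\mu)+\chi_j(\nu)]^2\le4R\|\theta\|^2. \tag{S5}$$

Equations (S2)–(S5) bound the expectation by $\exp[(\frac12+2R)\|\theta\|^2]$, which is Equation (6). For the tail bound, apply Markov's inequality with $\mathbf f$ equal to $\pm\zeta/(G(R+\frac14))$ at point $i$ and zero elsewhere. ∎

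## B. Estimates for the grid operators

**Equation (2).** The orthonormal eigenvectors of $K$ are products of sines with wavenumbers $1\le j,l\le N$. Those of the full Laplacian of the cell graph are products of cosines with $0\le j,l\le N$. In both cases, the entries are at most $2\ell$ in modulus, and the eigenvalues are

$$4\sin^2(\pi j\ell/2)+4\sin^2(\pi l\ell/2)\ge4\ell^2(j^2+l^2).$$

Grouping the modes by $r=\max(j,l)$ gives $G\le\sum_{r\le N}(2r-1)/r^2$.

The entry $(L^{-1})_{\mu\mu}$ is the effective resistance between $\mu$ and $o$. It equals the sum, over nonconstant modes $\chi$, of $[\chi(\mu)-\chi(o)]^2$ divided by the eigenvalue. Thus $R\le4\sum_{r\le N}(2r+1)/r^2$, and Equation (2) follows.

The same expansion, together with $\sum_{j,l\ge1}(j^2+l^2)^{-2}\le\frac14(\pi^2/6)^2<1$, gives

$$\|\mathbf w\|_K^2\ge8\ell^2\|\mathbf w\|^2,\qquad\|\mathbf g_i\|\le\frac1{2\ell}. \tag{S6}$$

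**Equation (16).** Since $D^T=-D$, the operator $P$ is antisymmetric in the $K$ inner product. Its norm is determined by the real numbers $\lambda$ for which $D-\mathrm i\lambda K$ is singular.

For meridional mode $l$, this matrix is tridiagonal Toeplitz. Its diagonal is $-\mathrm i\lambda a_l$, where $a_l=4-2\cos\pi l\ell$, and its off-diagonal entries are $\pm1+\mathrm i\lambda$. Its eigenvalues are $-\mathrm i\lambda a_l+2\mathrm i\sqrt{1+\lambda^2}\cos\pi j\ell$. Singularity therefore requires

$$\lambda^2=\frac{4\cos^2\pi j\ell}{a_l^2-4\cos^2\pi j\ell}\le\frac{\cos^2\pi\ell}{8\sin^2(\pi\ell/2)}\le\frac1{2\pi^2\ell^2}.$$

Thus $\|P\mathbf w\|_K\le\Lambda\|\mathbf w\|_K$. By antisymmetry, $\mathbf w$ and $P\mathbf w$ are $K$-orthogonal. Equation (16) follows from $(1-\omega)^2+\omega^2\Lambda^2=q^2=1-\omega$.

**Equation (17).** Each entry of $D\mathbf w$ is a sum of two edge differences, and each edge is used at most twice. Hence $\|D\mathbf w\|\le2\|\mathbf w\|_K$ and $\|D\mathbf w\|_1\le2\|B\mathbf w\|_1$. Using duality for the first estimate below and Equation (S6) for the second, we find

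$$\|P\mathbf w\|_K\le2\rho\|\mathbf w\|\le\frac{\|\mathbf w\|_\infty}{\epsilon},\qquad|(P\mathbf w)_i|=\rho|\mathbf g_i^TD\mathbf w|\le\frac{\|\mathbf w\|_K}{2\epsilon}.$$

For the remaining estimate, let $g,g'\ge0$ be the values of $\mathbf g_i$ at the two ends of an edge. The inner product of $K\mathbf g_i$ with the componentwise ratio $\mathbf g_i/(1+\mathbf g_i)$ is at most 1. That is,

$$\sum_e\frac{(g-g')^2}{(1+g)(1+g')}\le1.$$

The Cauchy–Schwarz inequality then gives

$$\|B\mathbf g_i\|_1^2\le\sum_e(1+g)(1+g')\le\sum_e(2+g^2+g'^2)\le4N(N+1)+4\|\mathbf g_i\|^2\le\frac5{\ell^2}.$$

Therefore $|(P\mathbf w)_i|\le\rho\|D\mathbf g_i\|_1\|\mathbf w\|_\infty\le\sqrt5\,\|\mathbf w\|_\infty/\epsilon$.

## C. Placement of the grid in the Pegasus graph

We restate the definition in [18] geometrically, with each qubit drawn as a segment covering 12 integer points. For each $\mathbf k=(k_1,k_2)$ with $k_1+k_2\equiv2\pmod3$, and for $i,j\in\{0,1\}$, there are

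- a pair $\mathsf V_i(\mathbf k)$ of vertical qubits, at abscissas $4k_1+2i$ and $4k_1+2i+1$, spanning the ordinates $[4k_2-6,\,4k_2+5]$;
- a pair $\mathsf H_j(\mathbf k)$ of horizontal qubits, at ordinates $4k_2+2j$ and $4k_2+2j+1$, spanning the abscissas $[4k_1-2,\,4k_1+9]$.

The two qubits of a pair are coupled, and so are any two crossing qubits. All four couplers between $\mathsf V_i(\mathbf k)$ and $\mathsf H_j(\mathbf k+(d_1,d_2))$ therefore exist when

$$-1\le i-2d_1\le4,\qquad-3\le j+2d_2\le2. \tag{S7}$$

For integers $r$ and $t$, put $\mathbf k=(8+r+t,\ 24+2r-t)$. We assign pairs to the sites of an auxiliary square lattice as follows:

$$\begin{aligned}(2r,2t)&\mapsto\mathsf V_0(\mathbf k),&(2r+1,2t)&\mapsto\mathsf H_0(\mathbf k+(-1,1)),\\(2r+1,2t+1)&\mapsto\mathsf V_1(\mathbf k),&(2r,2t+1)&\mapsto\mathsf H_1(\mathbf k+(-1,-2)).\end{aligned}$$

This map is injective. Table S1 lists the offsets between neighboring sites, and each satisfies Equation (S7).

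**Table S1. Offsets $(d_1,d_2)$ from a vertical pair to its four neighbors.**

| | $\mathsf H_0$ | $\mathsf H_1$ |
|---|---|---|
| $\mathsf V_0$ | $(-1,1)$, $(-2,-1)$ | $(-1,-2)$, $(-2,-1)$ |
| $\mathsf V_1$ | $(-1,1)$, $(0,0)$ | $(-1,-2)$, $(0,0)$ |

Index the interior grid points from zero, and place the points $(2X,Y)$ and $(2X+1,Y)$ on the two qubits of the pair at site $(X,Y)$. Every coupling in Equation (4) is then a hardware coupler.

For $N\le46$, we need only $0\le r\le11$ and $0\le t\le22$. The vertical pairs then have labels in $[8,41]\times[2,46]$, and the horizontal pairs have labels in $[7,40]\times[0,47]$. The Pegasus graph of size 16 contains all vertical pairs with labels in $[0,47]\times[2,46]$ and all horizontal pairs with labels in $[1,45]\times[0,47]$, so the grid fits.
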